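# WZW FUSION RINGS: MORPHISMS, QUOTIENTS AND THE LIMIT OF INFINITE LEVEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Schweigert constructed a surjection between WZW fusion rings whenever one height divides the other, and used these maps to define a limit of infinite level. We show that this construction is forced. If the target has level at least 7 (at least 3 for the classical algebras), a surjective ring homomorphism exists only when the heights divide. Up to finitely many exceptions, we classify all fusion rings that arise from the representation ring of a simple Lie algebra by a truncation with signs. At large height this determines every morphism whose image is not spanned by simple currents, and shows that the projective system is unique. The limit is the projective limit of all truncations, and it is an integral domain.

## 1 Fusion rings and their morphisms

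The fusion rules of a WZW theory are obtained from the tensor product rules of a simple Lie algebra $\bar{\mathfrak g}$ by a truncation: each irreducible character is replaced by zero or, up to a sign, by a primary field [2, 3]. Because of these signs we do not require positivity of structure constants. By a *fusion ring* we mean a commutative ring $F$ with a finite $\mathbb Z$-basis $B\ni1$ and an involutive automorphism $*$ such that $\tau(bc^*)=\delta_{b,c}$ for $b,c\in B$. Here $\tau$ is the coefficient of $1$. A *morphism* is a unital ring homomorphism that sends each basis element to zero or to plus or minus a basis element.

The representation ring $\bar R$ of $\bar{\mathfrak g}$ has the same structure, with an infinite basis. A *quotient* of $\bar R$ is a surjective morphism from $\bar R$ to a fusion ring. Quotients with the same kernel are identified.

Let $R_h$ be the WZW fusion ring at level $k$ and height $h=k+g^\vee$, where $g^\vee$ is the dual Coxeter number. Fuchs and Schweigert [1] found surjective morphisms $f_{h',h}:R_{h'}\to R_h$ for $h\mid h'$. They showed that these form a projective system and studied its limit $R_\infty$. They also used number fields to argue against morphisms between coprime heights. This leaves open whether divisibility is necessary, whether there are other morphisms, and whether other truncations would give another limit. We prove the following answers.

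> **(A)** Let $k_0=3$ for the classical algebras, and $k_0=4,5,7,5,5$ for $E_6,E_7,E_8,F_4,G_2$, respectively. Let $h-g^\vee\ge k_0$ and let $h'$ be any height. A unital ring homomorphism $R_{h'}\to R_h$ with finite cokernel exists if and only if $h\mid h'$.
>
> **(B)** Every quotient of $\bar R$ factors through some $R_h$. All but finitely many quotients are obtained from a WZW fusion ring, or from its analogue for a twisted affine algebra, by equating certain simple currents to $\pm1$.
>
> **(C)** There is an $h_0=h_0(\bar{\mathfrak g})$ with the following property. For $h\ge h_0$ and any $h'$, a morphism $R_{h'}\to R_h$ whose image is not spanned by simple currents exists if and only if $h\mid h'$. Each such morphism is $f_{h',h}$ followed by a diagram automorphism and a twist by signs and simple currents. For $G_2$, $F_4$ and $E_8$ it equals $f_{h',h}$.
>
> **(D)** The ring $R_\infty$ is an integral domain.

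Statement (A) makes no assumption about bases. The precise forms of (B) and (C) are given in subsections 3.2 and 4.1. Exceptions to (B) do occur. Our proof is by compactness and gives no numerical bound for their number or for $h_0$.

The closest earlier work after [1] is Gannon's classification of the automorphisms and isomorphisms of WZW fusion rings [5]. It also comments on homomorphisms without signs or zeros, which can only identify fields related by simple currents. The maps $f_{h',h}$ are not of that kind. From [5] we take the simple current twists and the idea of using small quantum dimensions. The number fields of WZW fusion rings were determined in [6, 7], and this information underlies the first half of the proof of (A). Isomorphisms of representation semirings were classified in [8, 9]. We know of no earlier classification of truncations with signs.

The idea behind (B) is to encode a quotient by a measure on the maximal torus. If the measure is spread out, its Fourier coefficients are nearly integers, which forces it to live on a coset of a finite subgroup. An algebraic argument shows that only finitely many quotients fail to be spread out.

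In section 2 we describe the rings $R_h$ and prove (A). Section 3 contains the classification of quotients. In section 4 we derive (C) and the uniqueness of the projective system. Section 5 treats the ring $R_\infty$.

## 2 The category of WZW fusion rings

### 2.1 WZW fusion rings as rings of functions

Let $r$, $\Phi$, $W$ and $\rho$ be the rank, root system, Weyl group and Weyl vector of $\bar{\mathfrak g}$. Long roots have length squared 2. Write $Q,Q^\vee,P,P^\vee$ for the root, coroot, weight and coweight lattices, all regarded as sublattices of $P$. The maximal torus is $T=(P\otimes\mathbb R)/Q^\vee$, and the centre is $\mathcal Z=P^\vee/Q^\vee$. For $a\in P$ set

$$e^a(t)=\exp 2\pi i(a,t),\qquad A_a=\sum_{w\in W}\mathrm{sign}(w)\,e^{wa},\qquad \chi_a=A_a/A_\rho .$$

The $\chi_a$ with $a$ strictly dominant are the irreducible characters, and $\chi_\rho=1$. A point $t\in T$ is *regular* if $A_\rho(t)\neq0$, or equivalently if its stabilizer in $W$ is trivial. All $A_a$ vanish at the other, *singular*, points.

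We use the following standard description of $R_h$ [2, 3, 4]. Put $T_h=h^{-1}P/Q^\vee$. Then $R_h$ is the image of the restriction map $p_h$ from $\bar R$ to the functions on the set $T_h^{\rm reg}$ of regular points of $T_h$. Its complexification consists of all $W$-invariant functions on that set. Its basis consists of the $p_h(\chi_a)$ with $a$ in the open fundamental alcove of $W\ltimes hQ^\vee$, and

$$\tau(u)=\frac1{|W|\,|T_h|}\sum_{t\in T_h^{\rm reg}}|A_\rho(t)|^2u(t). \tag{2.1}$$

Over $\mathbb Q$, the kernel of $p_h$ is spanned by the differences $\chi_{a+h\beta}-\chi_a$ with $a\in P$ and $\beta\in Q^\vee$. The map $f_{h',h}$ is restriction from $T_{h'}^{\rm reg}$ to $T_h^{\rm reg}$.

For $z\in\mathcal Z$, the function $j_z=e^{hz}$ on $T_h^{\rm reg}$ is $W$-invariant and satisfies

$$j_z\,p_h(\chi_a)=p_h(\chi_{a+hz}). \tag{2.2}$$

Thus $j_z$ is, up to sign, an invertible basis element. These are the *simple currents* meant in (B) and (C).

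Finally, let $M$ be the exponent of $P/Q^\vee$. Then $(P,P)$ generates $M^{-1}\mathbb Z$, and $T_h$ has exponent $Mh$. Let $D\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots.

### 2.2 Necessity of divisibility

Assume $k\ge k_0$. We need the following Galois property, which is proved in the next subsection.

> If $\ell$ is coprime to $Mh$ and $\ell t\in Wt$ for all $t\in T_h^{\rm reg}$, then $\ell\equiv\pm1 \bmod Mh$.

Let $f:R_{h'}\to R_h$ have finite cokernel, and put $d=\gcd(h,h')$. Each character of $R_h$ pulls back to a character of $R_{h'}$. Hence, with $\zeta_m=e^{2\pi i/m}$, all values of elements of $R_h$ lie in

$$\mathbb Q(\zeta_{Mh})\cap\mathbb Q(\zeta_{Mh'})=\mathbb Q(\zeta_{Md}).$$

The Galois automorphism labelled by $\ell$ sends $u(t)$ to $u(\ell t)$. By the Galois property, the kernel of $(\mathbb Z/Mh)^\times\to(\mathbb Z/Md)^\times$ is contained in $\{\pm1\}$. If it contained $-1$, we would have $Md\le2$ and then $Mh\le6$, which is excluded by $k\ge k_0$. So the kernel is trivial. This means that either $h=d$, as claimed, or $h=2d$ with $Md$ odd.

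Suppose the second case holds. Then $h'$ and $|T_{h'}|$ are odd, and $\bar{\mathfrak g}$ is of type $A_{2n}$, $E_6$, $E_8$ or $G_2$. Let $v$ be a valuation of $\bar{\mathbb Q}$ with $v(2)=1$. By (2.1), the primitive idempotent of $R_{h'}\otimes\mathbb C$ supported on $Wt$ has the coefficients

$$|A_\rho(t)|^2\,\overline{\chi_a(t)}\,/\,|T_{h'}|,$$

and these have $v\ge0$. Every primitive idempotent of $R_h\otimes\mathbb C$ is the image of one of these under the integer matrix $f$. Taking the idempotent at $\rho/h$ and its coefficient of $1$, we get

$$v\Big(\prod_{\alpha\in\Phi}\big(1-e^\alpha(\rho/h)\big)\Big)\ \ge\ v(|T_h|)=r .$$

The roots of unity $e^\alpha(\rho/h)$ differ from 1 and have order not divisible by 4. So a factor has valuation 1 if $e^\alpha(\rho/h)=-1$, and valuation 0 otherwise. At least $r$ roots therefore satisfy $(\alpha,\rho)\equiv h/2 \bmod h$. For $G_2$ there is no such root, since $|(\alpha,\rho)|\le3<h/2$. In the simply laced cases there are fewer than $r$, by (2.3) below. This contradiction proves (A).

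Some condition on the level is needed: for $E_8$, both $R_{30}$ and $R_{31}$ equal $\mathbb Z$.

### 2.3 Proof of the Galois property

Apply the hypothesis to $t=\rho/h$. For every $W$-orbit of weights $\mu$, the multiset of residues $(\mu,\rho)\bmod h$ is then stable under multiplication by $\ell$. We first deduce that $\ell\equiv\pm1\bmod Dh$.

In the simply laced case we use the roots. Let $m_1,\dots,m_r$ be the exponents; they are symmetric under $m\mapsto g^\vee-m$. The number of positive roots with $(\alpha,\rho)=j$ is $\#\{i: m_i\ge j\}$ [12]. So for $1\le j\le h-1$ the residue $j$ has multiplicity

$$\#\{i:m_i\ge j\}+\#\{i:m_i\ge h-j\}=r-\#\{i: j-k<m_i<j\}. \tag{2.3}$$

Consecutive exponents differ by at most $1,2,3,4,6$ in types $A,D,E_6,E_7,E_8$, and hence by at most $k-1$. Thus (2.3) equals $r$ for $j=1$ and $j=h-1$, and is smaller otherwise. It follows that $\ell\equiv\pm1\bmod h$.

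In the other cases we list the residues $D(\mu,\rho)\bmod Dh$. We use the fact that an arc of $m$ consecutive points on a cycle of $n$ points, with $2\le m\le n-2$, meets a translate of itself in $m-1$ points only if the translation is by one step.

* For $C_r$ with $r\geq2$, the weights of the defining representation give $\pm1,\dots,\pm r \bmod 2h$. Together with $0$ these form an arc. So $\ell\equiv\pm1\bmod 2h$.
* For $B_r$ with $r\geq3$, the short roots give $\pm1,\pm3,\dots,\pm(2r-1)$. This is an arc of $2r\le h-2$ of the $h$ odd residues mod $2h$. So $\ell\equiv\pm1\bmod h$. Multiplication by $1+h$ translates the odd residues by $h$ and does not preserve the arc. So $\ell\equiv\pm1\bmod 2h$.
* For $F_4$, the short roots give $\pm\{1,1,2,3,4,5,5,6,7,9,10,11\}$ modulo $2h\ge28$. Thus $\ell$ permutes the two pairs $\pm1$ and $\pm5$. Interchanging them would require $25\equiv\pm1$, which is false.
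* For $G_2$, the short roots give $\pm\{1,4,5\}$ modulo $3h\ge27$. Neither $16$ nor $20$ belongs to this set, so $\ell\not\equiv\pm4,\pm5$.

For $C_r$, $F_4$ and $G_2$ we have $M=D$, and the proof is complete.

In the remaining cases, change the sign of $\ell$ if necessary and write $\ell=1+jDh$. For $t=a/h$ we then have $\ell t=t+z\in\pm Wt$, where $z=jDa$ lies in $\mathcal Z$. A non-trivial element of $\mathcal Z$ acts on the alcove by a symmetry of the extended Dynkin diagram that moves the node 0. The map $t\mapsto-t$ fixes this node.

Take $a=\rho$, or $a=\rho+\omega_i$ with $\omega_i$ a fundamental weight of level one. The zeroth Dynkin label of $a$ is at least $k\ge3$, and the other labels are at most 2. Hence $z=0$ for these $a$. The $\omega_i$ of level one generate $P/Q^\vee$ in types $A,B,D,E$. So $M\mid jD$, which is the assertion.

## 3 Quotients of the representation ring

### 3.1 The universal property of the limit

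Let $f:\bar R\to F$ be a morphism to a fusion ring with basis $B$. Write $f_a=f(\chi_a)$ for all $a\in P$. We claim that $f$ factors through some $R_h$.

Fix $a,\beta\in P$. The sequence $n\mapsto\chi_{a+n\beta}$ obeys the linear recursion with characteristic polynomial $\prod_{w}(x-e^{w\beta})$. This polynomial is monic, has coefficients in $\bar R$, and has constant term $\pm1$. Hence any $|W|$ consecutive terms of $n\mapsto f_{a+n\beta}$ determine this sequence in both directions.

There are at most $m=(2|B|+1)^{|W|}$ strings of $|W|$ terms, so the period divides $m!$. If $h$ is a multiple of $m!$, then $f_{a+h\beta}=f_a$ for all $a$ and $\beta$. Since $F$ is torsion free, $f$ factors through $R_h$.

This proves the first part of (B). The $R_h$ are thus cofinal among all quotients, and we obtain:

> $R_\infty$ is the projective limit of all quotients of $\bar R$, ordered by inclusion of kernels.

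In particular, $R_\infty$ depends only on the ring $\bar R$ and its basis.

Now let $f$ be a quotient. Then $F\otimes\mathbb C$ is the algebra of invariant functions on a $W$-stable set $Y\subset T_h^{\rm reg}$, the *support* of $f$. The kernel of $f$ consists of the elements vanishing on $Y$, so $Y$ determines the quotient.

Extend $*$ antilinearly. The form $\tau(uv^*)$ is positive definite, and multiplication by $u^*$ is adjoint to multiplication by $u$. Hence $*$ is complex conjugation of functions.

For the same reason, the characters of any fusion ring turn $*$ into complex conjugation. So every morphism from $\bar R$ to a fusion ring commutes with $*$, and its image is a quotient.

### 3.2 Lattice quotients

Let $\Lambda\subset P$ be a $W$-stable sublattice of finite index, and let $\xi:\Lambda\to\{\pm1\}$ be a $W$-invariant character. The set

$$C=\{t\in T: e^\gamma(t)=\xi(\gamma)\ \text{for all }\gamma\in\Lambda\} \tag{3.1}$$

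is a coset of a finite subgroup, and $|C|=[P:\Lambda]$. Orthogonality of characters gives

$$\frac1{|W|\,|C|}\sum_{t\in C}A_a(t)\overline{A_b(t)}=\sum_{w:\ a-wb\in\Lambda}\mathrm{sign}(w)\,\xi(a-wb). \tag{3.2}$$

For $a=b$, the right hand side is the sum of a character over the stabilizer of $a$ in $P/\Lambda$. We call $(\Lambda,\xi)$ *admissible* if $C$ contains a regular point and this character is non-trivial whenever the stabilizer is non-trivial. Equivalently, $C^{\rm reg}\neq\emptyset$ and (3.2) is 0 or 1 for all $a=b$.

For an admissible pair, (3.2) shows that the non-zero restrictions of the $\chi_a$ to $C^{\rm reg}$ are, up to signs and repetitions, orthonormal. So restriction to $C^{\rm reg}$ is a quotient. We call it a *lattice quotient*. The precise form of (B) is:

> All but finitely many quotients of $\bar R$ are lattice quotients.

To recover the wording in section 1, define $m_\alpha>0$ by $(\Lambda,\alpha^\vee)=m_\alpha\mathbb Z$. The identity $\gamma-s_\alpha\gamma=(\gamma,\alpha^\vee)\alpha$ shows that $m_\alpha\alpha\in\ker\xi$. Let $h$ be the value of $m_\alpha$ on long roots. Pairing adjacent long and short simple roots shows that the value on short roots is $Dh$ or $h$. Accordingly,

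$$hQ^\vee\subset\ker\xi\subset\Lambda\subset hP^\vee\qquad\text{or}\qquad hQ\subset\ker\xi\subset\Lambda\subset hP .$$

In the first case, $C$ is cut out of $T_h$ by equations $j_z=\pm1$. The second case is the same with the translation lattice $hQ$ of a twisted affine Weyl group. The pairs $(hQ,1)$ give twisted fusion rings as defined by Hong [10]; negative structure constants do occur in the twisted setting [11]. For $E_8$, the lattice quotients are exactly the $R_h$.

Exceptions cannot be avoided. Take $A_3$, and let $t$ have as eigenvalues $\zeta^{\pm1},\zeta^{\pm5}$ with $\zeta=\zeta_{12}$. All irreducible characters take values in $\{0,\pm1\}$ at $t$ [16], so $Wt$ supports a quotient onto $\mathbb Z$. The differences of points of $Wt$ generate a $W$-stable group containing $\mathrm{diag}(\zeta^2,\zeta^{-2},1,1)$. Any coset containing $Wt$ therefore also contains a regular point with eigenvalues $\zeta^{\pm1},\zeta^{\pm3}$. So this is not a lattice quotient.

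### 3.3 The measure of a quotient

Let $f$ be a quotient with support $Y$, and regard it also as a map on some $R_h$. Consider the element

$$e=\sum_a\tau(f_a)\,p_h(\chi_a)\in R_h,$$

where $a$ runs over the alcove. By orthonormality, $\tau(f(u))=\tau(ue^*)$ for all $u\in R_h\otimes\mathbb C$. So $e$ is orthogonal to all functions vanishing on $Y$, and hence $e$ vanishes outside $Y$. On the other hand, $f(e)$ is a positive multiple of $1$, because $\tau(f_a)f_a$ is $0$ or $1$ and $f_\rho=1$. Thus $e$ is constant on $Y$.

By (2.1), there is consequently a number $V>0$ such that

$$\tau(f(u))=\frac1{|W|}\int|A_\rho|^2u\,d\nu,\qquad \nu=\frac1V\sum_{t\in Y}\delta_t . \tag{3.3}$$

Put $c(a)=\int e^a\,d\nu$. Then

$$K(a,b):=\tau(f_af_b^*)=\int e^a\,\overline{A_b}\,d\nu=\sum_w\mathrm{sign}(w)\,c(a-wb)\ \in\{0,\pm1\}. \tag{3.4}$$

All functions of $a\in P$ that occur below are periodic. We write $\mathsf E$ for their mean value, and use the corresponding notion of density. Since the points of $Y$ are regular, $\mathsf E\,e^{a-wa}(t)=0$ for $t\in Y$ and $w\ne1$. Therefore

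$$\mathsf E\,K(a+\gamma,a)=c(\gamma). \tag{3.5}$$

In particular $c$ is real. Moreover, the total mass $\delta=c(0)$ of $\nu$ is the density of the set $\{a:f_a\ne0\}$, so $\delta\le1$.

We also need the uncertainty principle for finite groups [13]:

> **(U)** Let $t$ be regular and of finite order, and let $x_w\in\mathbb C$ be not all zero. Then the function $a\mapsto\sum_wx_w\,e^a(wt)$ is non-zero on a set of density at least $1/|W|$.

Indeed, its mean square is $\sum|x_w|^2$, while its square modulus never exceeds $|W|\sum|x_w|^2$. Applying (U) to $A_a(t)$ with $t\in Y$ gives $\delta\ge1/|W|$.

### 3.4 A criterion for lattice quotients

Let $\eta$ be the $\nu\times\nu$-measure of the set of pairs $(t,t')$ for which $t-t'$ is singular. We claim:

> If $\eta\le\frac14|W|^{-6}$, then $f$ is a lattice quotient.

The passage from nearly integral Fourier coefficients to cosets is familiar from the theory of idempotent measures [14], but we use no result of that theory. Put $\varepsilon=\frac12|W|^{-2}$, so that $\varepsilon\le\frac18$ and $|W|^2\eta\le\varepsilon^2$.

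We first construct the lattice. For $w\ne1$, averaging over $a$ retains only those pairs for which $t-t'$ is fixed by $w$. Hence

$$\mathsf E\,|c(\gamma+a-wa)|^2\le\eta . \tag{3.6}$$

By (3.4) and the triangle inequality,

$$\mathsf E\,|K(a+\gamma,a)-c(\gamma)|^2\le\varepsilon^2 .$$

So there is a number $\xi(\gamma)\in\{0,\pm1\}$ with $|c(\gamma)-\xi(\gamma)|\le\varepsilon$. Moreover, $K(a+\gamma,a)=\xi(\gamma)$ outside a set of density at most $\varepsilon^2/(1-\varepsilon)^2\le2\varepsilon^2$. Since $\delta\ge1/|W|>\varepsilon$, we have $\xi(0)=1$ and $\delta\ge1-2\varepsilon^2$.

Suppose $\xi(\gamma)\ne0$. Then $f_{a+\gamma}=\xi(\gamma)f_a$ outside a set of density $2\varepsilon^2<1/|W|$. For $t\in Y$, apply (U) to

$$A_{a+\gamma}(t)-\xi(\gamma)A_a(t)=\sum_w\mathrm{sign}(w)\big(e^\gamma(wt)-\xi(\gamma)\big)\,e^a(wt).$$

It follows that $e^\gamma=\xi(\gamma)$ on all of $Y$. Conversely, if $e^\gamma$ is a constant $\pm1$ on $Y$, then $c(\gamma)=\pm\delta$ and $\xi(\gamma)=\pm1$. Thus $\Lambda=\{\gamma:\xi(\gamma)\ne0\}$ is a $W$-stable lattice of finite index, and $\xi$ is an invariant character of $\Lambda$. The support $Y$ lies in the coset $C$ of (3.1).

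Next we show that $n:=|C|/V$ equals 1. Parseval's identity gives

$$\sum_{\gamma\in P/\Lambda}c(\gamma)^2=n\delta,\qquad \sum_{b\in P/\Lambda}K(b,a)^2=n|W|\,K(a,a). \tag{3.7}$$

The second equation, with $a=\rho$, shows that $n|W|$ is an integer. Since $|K|=K^2$, it also combines with (3.5) to give

$$\sum_{\gamma\in P/\Lambda}|c(\gamma)|\le n|W|\delta .$$

Now $|c(\gamma)|\le\varepsilon$ for $\gamma\notin\Lambda$. The first equation of (3.7) therefore yields $n\delta\le\delta^2+\varepsilon n|W|\delta$. Also $n\ge|Y|/V=\delta$. Together these give

$$|W|-1<|W|\delta\le n|W|\le\frac{2|W|^2}{2|W|-1}<|W|+1 .$$

Hence $n=1$.

Finally we show that $Y=C^{\rm reg}$. If $a-wa\in\Lambda$, then $|c(a-wa)|=\delta$. By (3.6), the weights with a non-trivial stabilizer in $P/\Lambda$ thus have density at most $|W|\eta/\delta^2\le\varepsilon^2$. So outside a set of density $3\varepsilon^2<1/|W|$, the stabilizer of $a$ is trivial and $f_a\ne0$. For such $a$, equations (3.2) and (3.3) give

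$$\sum_{t\in C}|A_a(t)|^2=|W|\,|C|=|W|\,V=\sum_{t\in Y}|A_a(t)|^2 .$$

So $A_a$ vanishes on $C\setminus Y$. By (U), the set $C\setminus Y$ contains no regular point.

The expression (3.2) now equals $K(a,b)$, so $(\Lambda,\xi)$ is admissible. This proves the criterion.

### 3.5 Quotients satisfying a fixed relation

The second ingredient is the following finiteness statement.

> A non-zero element of $\bar R$ lies in the kernel of only finitely many quotients.

We work in the complex torus $T_{\mathbb C}\cong(\mathbb C^\times)^r$, written multiplicatively. We use Laurent's theorem [15]: the Zariski closure of a set of torsion points is a finite union of translates of subtori by torsion points.

Suppose the statement is false. Among the proper, $W$-stable, Zariski closed subsets of $T_{\mathbb C}$ that contain infinitely many supports, choose a minimal one, $X$. It is infinite, and it is the closure of the union of the supports it contains. Its irreducible components are therefore of the form

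$$t_1S_1,\ \dots,\ t_mS_m,$$

with proper subtori $S_j$ and *regular* torsion points $t_j$. Let $tS$ be a component of maximal dimension; this dimension is positive. Choose $N$ with $t_j^N=1$ for all $j$.

After conjugating $tS$, we may assume that the pointwise stabilizer of $S$ in $W$ is a standard parabolic subgroup $W_I$. Since $W$ acts irreducibly, some simple reflection $s$ satisfies $sS\ne S$, and $s\notin W_I$. Put $a_0=\sum_{i\in I}\omega_i$, so that $sa_0=a_0$. For $a\in a_0+NP$ and $x\in S$,

$$A_a(tx)=\sum_{W_Iw}y_w\,e^{wa}(x),\qquad y_w=\sum_{w'\in W_Iw}\mathrm{sign}(w')\,e^{w'a_0}(t). \tag{3.8}$$

The denominator identity for $W_I$ and the regularity of $t$ give

$$y_1=e^{a_0}(t)\prod_{\alpha\in\Phi_I^+}\big(1-e^{-\alpha}(t)\big)\ne0,\qquad y_s=-y_1\neq 0 .$$

The torus $S\cdot sS$ has larger dimension than every $S_j$. So we can choose weights $\gamma_j\in NP$ that are trivial on $S_j$ but not on $S\cdot sS$. After rescaling them, we may assume that $\gamma_J=\sum_{j\in J}\gamma_j$ is non-trivial on $S\cdot sS$ for every non-empty $J\subset\{1,\dots,m\}$.

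The function $\prod_j(1-e^{\gamma_j})$ vanishes on $X$. Multiplying it by $e^a$ and antisymmetrizing, we get

$$\sum_{J}(-1)^{|J|}A_{a+\gamma_J}=0\qquad\text{on }X,$$

where the sum includes $J=\emptyset$. Every quotient supported in $X$ therefore satisfies $\sum_J(-1)^{|J|}f_{a+\gamma_J}=0$. Each term is zero or a signed basis element. So either $f_a=0$, or $f_a=\pm f_{a+\gamma_J}$ for some $J\ne\emptyset$.

Thus one of the finitely many functions

$$A_a,\qquad A_a\pm A_{a+\gamma_J}\quad(J\ne\emptyset) \tag{3.9}$$

vanishes on infinitely many supports in $X$. By minimality it vanishes on $X$. This conclusion holds for every $a\in P$.

Now choose $a\in a_0+NP$ such that

$$wa|_S\ne w'(a+\gamma_J)|_S\qquad\text{whenever } W_Iw\ne W_Iw', \tag{3.10}$$

for all $J$, including the empty set. This is possible because the linear map $a\mapsto(wa-w'a)|_S$ is non-zero, so only finitely many proper affine subspaces are excluded.

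By (3.8), the characters $e^a$ and $e^{sa}$ of $S$ both occur in $A_a|_{tS}$. In particular $A_a$ does not vanish on $X$. Given $J\ne\emptyset$, pick $w\in\{1,s\}$ such that $w\gamma_J$ is non-trivial on $S$. Then $e^{wa}|_S$ does not occur in $A_{a+\gamma_J}|_{tS}$. The coset $W_Iw$ is excluded by the choice of $w$, and the other cosets by (3.10). So none of the functions (3.9) vanishes on $X$, a contradiction.

### 3.6 Proof of the classification

Take any sequence of distinct quotients $f^{(i)}$, with measures $\nu_i$. For each strictly dominant $a\ne\rho$, subsection 3.5 applies to $\chi_a\pm1$. It shows that $\tau(f^{(i)}_a)=0$ for all large $i$.

By (3.3), the $W$-invariant probability measures $|W|^{-1}|A_\rho|^2\nu_i$ then converge weakly to $|W|^{-1}|A_\rho|^2dt$, where $dt$ is normalized Haar measure. So any weak limit point of the $\nu_i$ agrees with $dt$ on the regular set. Its mass is at most 1, so it equals $dt$. Hence $\nu_i\to dt$ weakly.

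The pairs with singular difference form a closed null set for $dt\times dt$. Therefore $\eta_i\to0$. By subsection 3.4, $f^{(i)}$ is a lattice quotient for all large $i$. So there cannot be infinitely many exceptions, and (B) is proved.

## 4 Morphisms at large height

### 4.1 Standard morphisms

Let $\bar R[\mathcal Z]$ be the group ring of $\mathcal Z$ over $\bar R$. Its basis consists of the $[z]\chi_b$ with $b$ strictly dominant. Extend $p_h$ to it by $[z]\mapsto j_z$. We shall use the following fact:

> For large $h$, the map $p_h$ sends any given finite set of basis elements of $\bar R[\mathcal Z]$ to distinct basis elements, up to sign.

To see this, suppose that $b+hz\equiv w(b'+hz')\bmod hQ^\vee$. Then $b-wb'\in hP^\vee$. For large $h$ this forces $b=wb'$, hence $w=1$, $b=b'$ and $z=z'$. So the weights $b+hz$ lie on distinct free orbits of the affine Weyl group, and (2.2) gives the claim.

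For a diagram automorphism $\sigma$ and a homomorphism $u:P/Q\to\{\pm1\}\times\mathcal Z$, define a ring homomorphism

$$\Theta_{\sigma,u}:\bar R\to\bar R[\mathcal Z],\qquad\chi_a\mapsto u(a-\rho)\,\chi_{\sigma a}.$$

Evaluating $p_h\circ\Theta_{\sigma,u}$ at $t\in T_h^{\rm reg}$ amounts to evaluating $\bar R$ at $\sigma^{-1}t+z_t$ for some $z_t\in\mathcal Z$. Each group $T_{h'}$ contains $\mathcal Z$ and is stable under $\sigma$. So this morphism factors through $R_{h'}$ exactly when $T_h^{\rm reg}\subset T_{h'}$. Testing on $\rho/h$ shows that this holds exactly when $h\mid h'$.

In particular, $p_h\circ\Theta_{\sigma,u}$ induces an endomorphism $\theta_{\sigma,u}$ of $R_h$. For large $h$, distinct pairs $(\sigma,u)$ give distinct endomorphisms.

Call a morphism to $R_h$ *degenerate* if its image lies in the span of the $j_z$. The precise form of (C) is:

> For $h\ge h_0$, the non-degenerate morphisms $R_{h'}\to R_h$ are exactly the maps $\theta_{\sigma,u}\circ f_{h',h}$ with $h\mid h'$.

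Degenerate morphisms have to be set aside, as the composites $R_{h'}\to R_{g^\vee}=\mathbb Z\to R_h$ for $g^\vee\mid h'$ show.

### 4.2 Proof of completeness

It suffices to show that, for large $h$, every non-degenerate morphism $f:\bar R\to R_h$ equals some $p_h\circ\Theta_{\sigma,u}$.

We begin with a bound. Evaluation at $\rho/h$ pulls back under $f$ to evaluation at a point of the compact torus $T$. So for strictly dominant $a$,

$$|f_a(\rho/h)|\le\dim\chi_a . \tag{4.1}$$

Suppose $f_a=\pm p_h(\chi_b)$ with $b$ in the alcove. Write $\|x\|$ for the distance from $x$ to $h\mathbb Z$. Then

$$|f_a(\rho/h)|=\prod_{\alpha>0}\frac{\sin(\pi(b,\alpha)/h)}{\sin(\pi(\rho,\alpha)/h)}\ \ge\ \prod_{\alpha>0}\frac{2\,\|(b,\alpha)\|}{\pi g^\vee}.$$

Each $\|(b,\alpha)\|$ is at least $\frac13$. So (4.1) bounds each of them from above, independently of $h$. Thus $b$ lies within a bounded distance of $hP^\vee$. By (2.2), $f_a=p_h(x)$, where $x$ belongs to a finite subset of $\{0,\pm[z]\chi_{b'}\}$ that depends only on $a$.

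Now suppose that there are counterexamples $f^{(i)}$ at heights $h_i\to\infty$. Passing to a diagonal subsequence, we obtain a linear map $\Theta:\bar R\to\bar R[\mathcal Z]$ that sends basis elements to zero or signed basis elements. For each $a$ it satisfies $f^{(i)}_a=p_{h_i}\Theta(\chi_a)$ for all large $i$.

By the fact stated in subsection 4.1, $\Theta$ is a ring homomorphism. Since $\bar R$ is finitely generated, $f^{(i)}=p_{h_i}\circ\Theta$ for all large $i$.

By non-degeneracy, some $\Theta(\chi_a)$ equals $\pm[z]\chi_b$ with $b\ne\rho$. The powers of this element are linearly independent, so the image of $\Theta$ has infinite rank. The images of the $f^{(i)}$ then have unbounded rank. They provide infinitely many quotients that kill $\ker\Theta$. By subsection 3.5, $\Theta$ is injective.

Write $\Theta(\chi_a)=u_a\chi_{\sigma(a)}$ with $u_a\in\{\pm1\}\times\mathcal Z$, and let $N_{ab}^c$ be the tensor product multiplicities. By injectivity, no cancellation occurs on the right hand side of

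$$u_au_b\,\chi_{\sigma(a)}\chi_{\sigma(b)}=\sum_cN_{ab}^c\,u_c\,\chi_{\sigma(c)} .$$

Hence $u_c=u_au_b$ whenever $N_{ab}^c\ne0$.

The adjoint representation occurs in its own square, so $u$ is trivial on it. Its tensor powers contain all irreducible representations with highest weight in $Q$, so $u$ is trivial on these as well. It follows that $u_a=u(a-\rho)$ for a homomorphism $u$ on $P/Q$. It also follows that $\chi_a\mapsto\chi_{\sigma(a)}$ is an endomorphism of the representation semiring.

This endomorphism is injective on the basis, by an argument from [9]. If $\sigma(c)=\rho$, then $\chi_c^2$ is irreducible, so $c=\rho$. If $\sigma(a)=\sigma(b)$, then the image of $\chi_a\chi_b^*$ contains $1$. So $\chi_a\chi_b^*$ itself contains $1$, and $a=b$.

Letting $i\to\infty$ in (4.1) gives $\dim\chi_{\sigma(a)}\le\dim\chi_a$. There are only finitely many irreducible characters of bounded dimension, so $\sigma$ is bijective.

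Every automorphism of the representation semiring of a connected reductive group is induced by an automorphism of the group [8, 9]. So $\sigma$ is a diagram automorphism, and $\Theta=\Theta_{\sigma,u}$. This contradicts the choice of the $f^{(i)}$ and proves (C).

### 4.3 Uniqueness of the projective system

Enlarge $h_0$ so that the $j_z$ do not span $R_h$ for $h\ge h_0$. Consider any projective system of rings $R_{h_i}$ with $h_i\ge h_0$ and surjective morphisms $\varphi_{ji}$, indexed by any directed set.

> Then $i\le j$ implies $h_i\mid h_j$, and there are automorphisms $\theta_i$ of the $R_{h_i}$ such that $\varphi_{ji}=\theta_i\circ f_{h_j,h_i}\circ\theta_j^{-1}$.

Divisibility follows from (C). By subsection 4.2, the surjective morphisms $\bar R\to R_{h_i}$ form a finite non-empty set. Each of them is $\theta\circ p_{h_i}$ with $\theta$ surjective, and hence bijective. The $\varphi_{ji}$ make these finite sets into a projective system, whose limit is non-empty. An element $(\theta_i\circ p_{h_i})_i$ of the limit gives the required automorphisms.

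## 5 The integral structure of the limit

### 5.1 Absence of zero divisors

An element $\psi\in R_\infty$ is a function on the regular torsion points of $T$ whose restriction to each $T_h^{\rm reg}$ lies in $R_h$. Extend $A_\rho\psi$ by zero to all torsion points. It then belongs to the ring $\mathcal D$ of functions that agree on each finite subgroup with some element of $\mathbb Z[P]$.

To prove (D), it is enough to show that $\mathcal D$ has no zero divisors. We change one prime at a time, an idea also used in Habiro's study of cyclotomic completions [17].

Let $p$ be a prime, and let $t_0\in T$ have finite order prime to $p$. Fix an embedding of $\bar{\mathbb Q}$ into $\bar{\mathbb Q}_p$, and let $O$ be the ring generated over $\mathbb Z_p$ by the values $e^a(t_0)$. For $\phi\in\mathcal D$, the function $s\mapsto\phi(t_0+s)$ on the points of order dividing $p^n$ is given by a unique element of $O[P/p^nP]$. These elements are compatible as $n$ varies. So they define an element of the Iwasawa algebra

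$$\varprojlim_nO[P/p^nP]\cong O[[x_1,\dots,x_r]] .$$

This algebra is an integral domain, and it embeds in the functions on the points of $p$-power order.

Now suppose that $\phi(t)\ne0$ and $\phi'(t')\ne0$. Let $t_0$ and $t_0'$ be the prime-to-$p$ parts of $t$ and $t'$. The functions $\phi(t_0+s)$ and $\phi'(t'_0+s)$ define non-zero elements of one such domain, after enlarging $O$. Hence they are both non-zero at some point $s$ of $p$-power order.

We may therefore replace the $p$-parts of $t$ and $t'$ by this common $s$, leaving the other parts unchanged. The points $t$ and $t'$ differ at only finitely many primes. After finitely many steps they coincide, and so $\phi\phi'\ne0$. This proves (D).

### 5.2 Comparison with the complex limit

In [1], the projective limit of the algebras $R_h\otimes\mathbb C$ was identified with a product of copies of $\mathbb C$, in which the span of the primitive idempotents is dense. Statement (D) shows that this decomposition has no counterpart over $\mathbb Z$. A finite combination of those idempotents is annihilated by the non-zero ideal $\ker p_h\subset\bar R\subset R_\infty$ for suitable $h$. So it lies in $R_\infty$ only if it is zero.

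One statement of [1] needs a correction. The distinguished set of coherent sequences of signed basis elements is described there as countable, but it has the cardinality of the continuum. For $\beta\in\varprojlim Q^\vee/hQ^\vee$, the sequence $h\mapsto p_h(\chi_{\rho+g^\vee\beta})$ is coherent and equals $1$ at $h=g^\vee$. If $\beta$ and $\beta'$ give the same sequence, then for each multiple $h$ of $g^\vee$ there is a $w\in W$ with

$$\rho+g^\vee\beta'\equiv w(\rho+g^\vee\beta)\bmod hQ^\vee .$$

Reduction modulo $g^\vee Q^\vee$ shows that $w=1$, and hence $\beta=\beta'$. The construction of the projective system in [1] is not affected by this.

Two problems remain open: to list the exceptional quotients, and to find the smallest $h_0$. In type $A$ the first includes the torsion elements found in [16]. For the second, the level-rank duality automorphism of $C_r$ at level $r$ [5] indicates that, unlike in (A), no bound on the level can be independent of the rank.
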